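\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\t{\mathfrak{t}}
\def\g{\mathfrak{g}}
\DeclareMathOperator{\supp}{supp}

\title[Walls and the Kirwan map]{A short proof of Goldin's description of the kernel of the Kirwan map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus $G$ act on a compact symplectic manifold $M$ with a moment map. By a theorem of Goldin, the kernel of the Kirwan map is generated by classes that vanish on one side of a hyperplane parallel to a wall of the moment polytope. We give a short proof using one auxiliary Morse--Bott function, a sum of exponentials of components of the moment map. Here a circle $S\subset G$ determines a wall when $G/S$ acts on $M^S$ with finite kernel. Requiring this of a single component of $M^S$ gives a stronger statement. We prove that statement for K\"ahler manifolds, for $\dim G\le 2$ and for certain products, but not in general. We also recover Goldin's results on the equivariant Kirwan map.
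\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $G$ be a compact torus of dimension $d\geq1$ acting on a compact connected symplectic manifold $M$, with moment map $\Phi:M\to\g^*$. For $\xi\in\g$, write $\Phi^\xi=\langle\Phi,\xi\rangle$. The critical points of $\Phi^\xi$ are the zeros of the vector field $X_\xi$ generated by $\xi$. We reduce at a regular value of $\Phi$, which we translate to $0$. We assume that the action has finite kernel, as is automatic when $\Phi^{-1}(0)$ is nonempty. Cohomology has rational coefficients.

Restriction to the level set defines the \emph{Kirwan map}
$$
\kappa:H_G^*(M)\longrightarrow H_G^*(\Phi^{-1}(0))=H^*(M/\!/G).
$$
The \emph{support} of $\alpha\in H_G^*(M)$ is the set of components $C$ of $M^G$ with $\alpha|_C\ne0$. Each $\xi\in\g$ defines an ideal
$$
K_G^\xi=\{\alpha\in H_G^*(M)\mid \Phi^\xi(C)>0\text{ for all }C\in\supp\alpha\}.
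$$
Like Goldin, we start from the following result.

\begin{theorem}[Kirwan \cite{K}, Tolman--Weitsman \cite{TW}]\label{th:tw}
The map $\kappa$ is surjective, and $\ker\kappa=\sum_{\xi\in\g}K_G^\xi$.
\end{theorem}

Goldin's refinement keeps only the directions normal to walls. In \cite[\S1]{G}, and again in \cite[\S1]{GHJ}, the codimension of a wall is read off from the torus that acts effectively on the corresponding fixed set. Accordingly, we say that a circle $S\subset G$ \emph{determines a codimension-1 wall} if $G/S$ acts on $M^S$ with finite kernel. Let $\Xi\subset\g$ be the set of nonzero vectors tangent to such circles. It is finite up to scaling.

\begin{theorem}[Goldin {\cite[Theorems 1.6 and 5.1]{G}}]\label{th:walls}
$\ker\kappa=\sum_{\eta\in\Xi}K_G^\eta$.
\end{theorem}

In \cite{G} a generator may be nonzero on fixed components lying over the hyperplane itself. This changes nothing. Such a class vanishes on a nearby level set by Theorem~\ref{th:tw}, and nearby level sets are equivariantly isotopic to $\Phi^{-1}(0)$.

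Our proof is in Section~\ref{se:walls}. Its key step produces a class with prescribed leading term and with support in a translated cone. For this we apply the usual Morse lemma to a smooth substitute for the minimum of several components of $\Phi$. This replaces the extended stable manifolds of \cite{G}, the construction of classes supported on them, and the analysis of their moment images. Fixed points need not be isolated, and critical values need not be distinct.

The word ``wall'' also has a narrower reading, suggested by the discussion of connected components in \cite[\S1]{G}. Let $\Xi_0\subset\Xi$ correspond to the circles for which $G/S$ acts with finite kernel on a \emph{single component} of $M^S$. The image of that component then has dimension $d-1$.

\begin{theorem}\label{th:narrow}
We have $\ker\kappa=\sum_{\eta\in\Xi_0}K_G^\eta$ in each of the following cases:
\begin{enumerate}
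\item $M$ is K\"ahler and $G$ preserves the K\"ahler structure;
\item $d\le2$, or more generally $M$ is a product of Hamiltonian $G$-manifolds on each of which $G$ acts through a torus of dimension at most $2$.
\end{enumerate}
\end{theorem}

Under the narrower reading we therefore fall short of the statement in \cite{G}: we do not prove it for non-K\"ahler actions with $d\ge3$ and $\Xi_0\ne\Xi$. The argument of \cite[\S5]{G} asserts that the moment image of each relevant extended stable manifold lies on one side of a wall translated to the point of reduction. That assertion is not proved there, and we do not know whether the narrower statement holds in general.

Several ingredients below are borrowed. Removing leading terms one at a time is the method of \cite{TW} and \cite{G}. The idea of passing to another function with the same negative bundle at a given critical set is also in \cite{TW}, where the function is a shifted norm square. Expanding $\xi$ along the edges of its chamber is how Goldin and Mare \cite{GM} treat generic coadjoint orbits. There, Schubert classes have the supports we need, as do the Thom classes of Guillemin and Zara \cite{GZ} for GKM actions. A different finite set of directions, the moment images of the critical sets of $\|\Phi\|^2$, appears in work of Harada and Landweber \cite{HL}.

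\section{Equivariant Morse theory}\label{se:morse}

The two lemmas of this section are standard; see \cite{AB,K}. By a \emph{weight} we mean a nonzero isotropy weight at some component of $M^G$. We choose signs so that the Hessian of $\Phi^\xi$ is positive on the weight spaces with $w(\xi)>0$. We call $\xi$ \emph{generic} if no weight vanishes on it.

\begin{lemma}\label{le:weights}
If $\xi$ is generic, then $\Phi^\xi$ is Morse--Bott with critical set $M^G$. A nonzero vector $\eta$ lies in $\Xi$ if and only if its annihilator $\eta^\perp$ is spanned by weights. It lies in $\Xi_0$ if and only if $\eta^\perp$ is spanned by weights at one fixed component.
\end{lemma}

\begin{proof}
For any $\xi$, a component $Z$ of the zero set of $X_\xi$ is a compact Hamiltonian $G$-manifold, so it contains a fixed point. At such a point, $TZ$ is the sum of $TM^G$ and the weight spaces with $w(\xi)=0$. Since $Z$ is connected, $X_\zeta$ vanishes on $Z$ exactly when all these weights vanish on $\zeta$. This gives the descriptions of $\Xi$ and $\Xi_0$. For generic $\xi$ it gives $Z\subset M^G$, and the normal Hessian is nondegenerate because every $w(\xi)$ is nonzero.
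\end{proof}

\begin{lemma}\label{le:morse}
Let $f$ be an invariant Morse--Bott function with critical set $M^G$. Put $M^a=f^{-1}(-\infty,a]$, and let $e_C$ be the equivariant Euler class of the negative normal bundle of a fixed component $C$.
\begin{enumerate}
\item For a regular value $a$, the map $H_G^*(M)\to H_G^*(M^a)$ is surjective and the map $H_G^*(M^a)\to H_G^*(M^a\cap M^G)$ is injective.
\item If $f(C')\ge f(C)$ for all $C'\in\supp\alpha$, then $\alpha|_C$ is a multiple of $e_C$.
\item For every $b\in H_G^*(C)$ there is a class $\beta\in H_G^*(M)$ such that $\beta|_C=b\,e_C$ and $f(C')>f(C)$ for every other $C'\in\supp\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a critical value and $\epsilon>0$ small. By the Thom isomorphism, $H_G^*(M^{c+\epsilon},M^{c-\epsilon})$ is the direct sum of the $H_G^*(C)$ with $f(C)=c$, up to degree shifts. Restriction to these components multiplies the summand $H_G^*(C)$ by $e_C$. This class is not a zero divisor, because its part in $H^0(C)\otimes H^*(BG)$ is a product of weights. Hence the sequence
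$$
0\to H_G^*(M^{c+\epsilon},M^{c-\epsilon})\to H_G^*(M^{c+\epsilon})\to H_G^*(M^{c-\epsilon})\to0
$$
is exact, and (1) follows by induction over the critical values.

Now take $c=f(C)$. In (2), the class $\alpha$ vanishes on $M^{c-\epsilon}$ by (1), so its restriction to $M^{c+\epsilon}$ comes from the relative group. For (3), map $b$ into $H_G^*(M^{c+\epsilon})$ and extend the result to $M$.
\end{proof}

\section{Hyperplanes parallel to the walls}\label{se:walls}

Fix a generic $\xi$, and let $e_C$ denote the Euler classes defined by $\Phi^\xi$. The hyperplanes $\ker w$, as $w$ runs over all weights, cut $\g$ into open chambers. The weights span $\g^*$, so the closure of the chamber containing $\xi$ is a cone containing no line. Choose one nonzero vector on each edge of this cone, and call the resulting set $E$. An edge is cut out by $d-1$ independent weights, so $E\subset\Xi$ by Lemma~\ref{le:weights}.

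The chamber consists of the combinations of $E$ with all coefficients strictly positive. After rescaling the elements of $E$, we may therefore assume that
\begin{equation}\label{eq:sum}
\xi=\sum_{\eta\in E}\eta .
\end{equation}

\begin{lemma}\label{le:cone}
For every fixed component $C$ and every $b\in H_G^*(C)$, there is a class $\beta\in H_G^*(M)$ with $\beta|_C=b\,e_C$ such that every other $C'\in\supp\beta$ satisfies
$$
\Phi^\eta(C')\ge\Phi^\eta(C)\ \text{ for all }\eta\in E,
\qquad\text{and}\qquad
\Phi^\xi(C')>\Phi^\xi(C).
$$
\end{lemma}

\begin{proof}
For $N>0$, consider the invariant function
$$
f=-\sum_{\eta\in E}u_\eta,\qquad u_\eta=e^{-N(\Phi^\eta-\Phi^\eta(C))}.
$$
At a point $m$, its differential equals that of $\Phi^\zeta$, where $\zeta=N\sum_\eta u_\eta(m)\,\eta$. The coefficients are positive, so $\zeta$ lies in the chamber of $\xi$ and is generic. Thus the critical set of $f$ is $M^G$.

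If $m$ is fixed, then $d\Phi_m=0$, so $f$ and $\Phi^\zeta$ also have the same Hessian at $m$. Hence $f$ is Morse--Bott. Along $C$ we have $\zeta=N\xi$, so its negative normal bundle there has Euler class $e_C$.

Now $f(C)=-|E|$ for every $N$. On the other hand, $f(C')\to-\infty$ as $N\to\infty$ whenever $\Phi^\eta(C')<\Phi^\eta(C)$ for some $\eta\in E$. Take $N$ so large that $f(C')<f(C)$ for all such $C'$, and let $\beta$ be given by Lemma~\ref{le:morse}(3).

Every $C'\ne C$ in $\supp\beta$ has $f(C')>f(C)$. So $\Phi^\eta(C')\ge\Phi^\eta(C)$ for all $\eta\in E$, and at least one of these inequalities is strict. Adding them gives $\Phi^\xi(C')>\Phi^\xi(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:walls}]
By Theorem~\ref{th:tw}, it suffices to show that each $\alpha\in K_G^\xi$ lies in $\sum_{\eta\in\Xi}K_G^\eta$. The condition $\alpha\in K_G^\xi$ is open in $\xi$, so we may take $\xi$ generic.

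List the fixed components in order of nondecreasing $\Phi^\xi$, and let $C$ be the first one in $\supp\alpha$. By Lemma~\ref{le:morse}(2), $\alpha|_C=b\,e_C$ for some $b$. Let $\beta$ be the corresponding class from Lemma~\ref{le:cone}. Since
$$
\sum_{\eta\in E}\Phi^\eta(C)=\Phi^\xi(C)>0,
$$
some $\eta\in E$ has $\Phi^\eta(C)>0$. For this $\eta$ we have $\beta\in K_G^\eta$.

The class $\alpha-\beta$ is supported on components later than $C$ in the list. It therefore lies in $K_G^\xi$, and we may repeat the step. After finitely many steps the support is empty, and the remaining class is $0$ by Lemma~\ref{le:morse}(1).
\end{proof}

This completes the proof of Goldin's theorem. The remaining sections are supplements to it.

\section{The K\"ahler case}

Suppose that $G$ preserves a K\"ahler structure on $M$. The action extends to the complexified torus, so the gradient flows of the components of $\Phi$ commute. Let $\xi$ be generic and tangent to a circle. Let $W$ be the set of points whose downward $\Phi^\xi$-trajectory converges to a point of $C$, and let $\pi:W\to C$ be the limit map.

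We use the K\"ahler form of the Bia\l ynicki-Birula decomposition, due to Carrell--Sommese and Fujiki \cite{CS1,CS2,F}: \emph{$W$ is a complex submanifold, its closure $\overline W$ is an analytic subvariety, and $\pi$ is holomorphic and extends meromorphically to $\overline W$.} Thus the closure $\Gamma\subset M\times C$ of the graph of $\pi$ is an invariant analytic subvariety. Its use as a correspondence goes back to the same authors.

\begin{proof}[Proof of Theorem~\ref{th:narrow}(1)]
Define $E_C$ as we defined $E$, including the normalization (\ref{eq:sum}), but using only the weights at $C$. These still span $\g^*$, and $E_C\subset\Xi_0$ by Lemma~\ref{le:weights}. In the proof of Theorem~\ref{th:walls} we may take $\xi$ rational, and we may let $E$ depend on $C$. So it suffices to prove Lemma~\ref{le:cone} with $E_C$ in place of $E$.

Let $p_M$ and $p_C$ be the projections of $M\times C$, and let $[\Gamma]$ be the equivariant class of $\Gamma$. Set
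$$
\beta=(p_M)_*\bigl([\Gamma]\cdot p_C^*b\bigr).
$$
This class vanishes on the complement of $\overline W$. For small $\epsilon>0$, let $U=\{\Phi^\xi<\Phi^\xi(C)+\epsilon\}$. Then $W\cap U$ is a local stable disc bundle of $C$, and it is closed in $U$. Hence $\beta|_U$ is the pushforward of $\pi^*b$ from $W\cap U$. It follows that $\beta|_C=b\,e_C$, and that no other member of $\supp\beta$ lies in $U$.

It remains to show that $\Phi^\eta\ge\Phi^\eta(C)$ on $\overline W$ for $\eta\in E_C$. Let $\zeta$ be a strictly positive combination of $E_C$, so that each weight at $C$ has the same sign on $\zeta$ as on $\xi$. Given $m\in W$, choose holomorphic coordinates on a ball centered at $\pi(m)$ in which $G$ acts linearly. The downward $\Phi^\xi$-trajectory of $m$ eventually lies in the sum of the weight spaces with $w(\xi)>0$. The downward $\Phi^\zeta$-flow contracts this subspace to $\pi(m)$.

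Since the two flows commute and fix $\pi(m)$, the downward $\Phi^\zeta$-trajectory of $m$ itself converges to $\pi(m)$. Thus $\Phi^\zeta(m)\ge\Phi^\zeta(C)$. Let $\zeta$ tend to $\eta$, and pass to the closure of $W$.
\end{proof}

\section{The equivariant Kirwan map and its kernel}

Let $T\subset G$ be a subtorus with moment map $\Phi_T$ induced by $\Phi$. In this section we assume only that $0$ is a regular value of $\Phi_T$. Let $\Xi_T\subset\t$ be the set of wall normals for the $T$ action. Restriction to $Z=\Phi_T^{-1}(0)$ defines
$$
\kappa_T:H_G^*(M)\longrightarrow H_G^*(Z)=H_{G/T}^*(M/\!/T).
$$
The following contains \cite[Theorems 1.2 and 1.5]{G}. As in \cite[\S4]{G}, we compare $G$ with $T$, but we use Nakayama's lemma in place of a dimension count.

\begin{theorem}
The map $\kappa_T$ is surjective, and
$$
\ker\kappa_T=\sum_{\eta\in\t}K_G^\eta=\sum_{\eta\in\Xi_T}K_G^\eta .
$$
\end{theorem}

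\begin{proof}
Write $G=T\times T'$, and let $R=H^*(BT')$, with augmentation ideal $R^+$. For a $G$-invariant subspace $Y\subset M$, let $I_G(Y)$ and $I_T(Y)$ be the kernels of restriction from $M$ to $Y$.

Kirwan \cite{K} shows that $H_G^*(M)\to H^*(M)$ is onto. By the Leray--Hirsch theorem, $H_G^*(M)/R^+H_G^*(M)=H_T^*(M)$. Suppose that $H_T^*(M)\to H_T^*(Y)$ is onto. Then so is $H_G^*(Y)\to H_T^*(Y)$, and Leray--Hirsch makes $H_G^*(Y)$ a free $R$-module that reduces modulo $R^+$ to $H_T^*(Y)$. By the graded Nakayama lemma, $H_G^*(M)\to H_G^*(Y)$ is onto. It splits over $R$, so
\begin{equation}\label{eq:nak}
I_G(Y)/R^+I_G(Y)=I_T(Y).
\end{equation}
By Theorem~\ref{th:tw} this applies to $Y=Z$. In particular $\kappa_T$ is surjective.

Given $\eta\in\t$, choose $\epsilon>0$ with $2\epsilon$ below every positive value of $\Phi^\eta$ on $M^T$. For $\xi$ with $|\Phi^\xi-\Phi^\eta|<\epsilon$ on $M$, put $Y=\{\Phi^\xi\le\epsilon\}$. This set contains $Z$, and it meets $M^T$ in exactly the components with $\Phi^\eta\le0$.

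First take $\xi$ generic for $G$. Lemma~\ref{le:morse}(1) gives $K_G^\eta=I_G(Y)\subset I_G(Z)$. Next take $\xi\in\t$ generic for $T$. The same lemma for $T$ shows that (\ref{eq:nak}) applies to $Y$, with $I_T(Y)=K_T^\eta$. Since $I_G(Y)\subset K_G^\eta$, the image of $K_G^\eta$ in $H_T^*(M)$ contains $K_T^\eta$.

By Theorem~\ref{th:walls} for $T$, the submodule $\sum_{\eta\in\Xi_T}K_G^\eta$ of $I_G(Z)$ therefore maps onto $I_T(Z)=I_G(Z)/R^+I_G(Z)$. By Nakayama's lemma it equals $I_G(Z)$.
\end{proof}

\section{Application to products}

We close by comparing the two sets of wall normals.

\begin{proof}[Proof of Theorem~\ref{th:narrow}(2)]
Let $M=M_1\times\cdots\times M_k$ and $\eta\in\Xi$. Then $\eta^\perp=L_1+\cdots+L_k$, where $L_i$ is spanned by weights of $M_i$. We claim that $L_i$ is spanned by weights at a single fixed component $C_i$ of $M_i$. This is clear if $\dim L_i\le1$. If $\dim L_i=2$, then $L_i$ is the annihilator of the subalgebra acting trivially on $M_i$, and any fixed component will do.

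Thus $\eta^\perp$ is spanned by weights at $C_1\times\cdots\times C_k$. Hence $\Xi=\Xi_0$, and Theorem~\ref{th:walls} applies.
\end{proof}

This covers the diagonal $T^2$ action on $\C P^2\times\C P^2$ worked out in \cite[\S6]{G}. The two sets also agree for generic coadjoint orbits, since every root occurs, up to sign, at every fixed point.

They differ for the standard $T^3$ action on $\C P^3$. There $\Xi_0$ gives the four lines normal to the facets of the tetrahedron. The set $\Xi$ gives three more, each normal to a pair of opposite edges. Theorem~\ref{th:narrow}(1) shows that these three may be discarded.

\end{document}
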